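\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\a{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\eps{\varepsilon}
\def\sm{\smallsetminus}
\def\Hom{\operatorname{Hom}}
\def\ord{\operatorname{ord}}
\def\spec{\operatorname{spec}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Global sections of congruence schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
We determine how often the global sections functor $\Ga$ must be applied to a sesquiad before it becomes stationary.
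Contrary to the published theorem $\Ga\Ga A=\Ga A$, the optimal bound is the first infinite ordinal.
For monoids it is two.

\section*{Introduction}

Building on \cite{KOW} and on work of Berkovich \cite{Ber}, Deitmar \cite{Dei} equipped the congruence spectrum of a sesquiad $A$ with a structure sheaf.
Its global sections form a sesquiad $\Ga A\supset A$, and $A$ is called conservative if the two are equal.
Conservative sesquiads can be recovered from their spectra, so one wants a canonical way of making a sesquiad conservative.
Theorem 2.5.1 of \cite{Dei} asserts that a single application of $\Ga$ does this.

That assertion fails already for $\{0,\pm1\}\subset\F_{17}$.
In this paper we replace it by a sharp statement, leaving the definitions of \cite{Dei} unchanged.
The union of the chain
$$
A\subset\Ga A\subset\Ga\Ga A\subset\cdots
$$
is always conservative, and it is the universal conservative sesquiad under $A$.
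The number of strict inclusions can be any of $0,1,2,\dots,\omega$, even if $A$ is finitely generated.
For finitely generated $A$ the number is finite if the universal ring is a domain, or is reduced and torsion-free.
Neither ``reduced'' nor ``torsion-free'' suffices alone.
For every monoid we prove
$$
\Ga\Ga\Ga A=\Ga\Ga A,
$$
and we read off from the multiplication of $A$ whether zero, one or two steps are needed.
As consequences we answer Questions 1 and 7 of \cite[Section 7.2]{Dei} and obtain finitely generated conservative Tits models of all split reductive groups.

The closest related statement is \cite[Theorem 3.12]{Lor1}, on idempotence of global sections for blueprints.
It concerns spectra of prime ideals and is not used here.
The congruence spaces of \cite{LR} are studied without a structure sheaf.
We borrow three tools.
The basis in Section \ref{atoms} comes from M\"obius inversion along Mitsch's partial order \cite{Mit}, in the manner of Solomon \cite{Sol} and Steinberg \cite{Ste}.
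Lemma \ref{series} uses the identity behind Lazard elimination, and Section \ref{finiteness} rests on the finiteness theorems for the unit equation.

{\small\tableofcontents}

\section{Global sections}
\subsection{Definition}

Rings and monoids are commutative with $1$.
As in \cite[Section 1.5]{Dei}, a \emph{sesquiad} is a multiplicative submonoid $A$ of a ring $R=R_A$ which contains $0$ and generates $R$.
A morphism $A\to B$ is a ring homomorphism $R_A\to R_B$ mapping $A$ into $B$.
We call $A$ \emph{finitely generated} if it is so as a monoid.
We say that the sesquiad $A$ \emph{is a monoid} if $R$ is the ring $\Z_0A$ with $\Z$-basis $A\sm\{0\}$.

A \emph{congruence} $E$ on $A$ is a relation of the form $a-b\in I$ for an ideal $I\subset R$.
The smallest such ideal is written $I(E)$.
The congruence is \emph{prime} if $0\nsim1$ and if $ac\sim bc$ implies $a\sim b$ or $c\sim0$.
The prime congruences form the space $\spec_cA$, whose topology is generated by the sets $D(a,b)=\{E:a\nsim_Eb\}$.
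For $E\in\spec_cA$ let $S_E\subset R$ be the monoid generated by the differences $a-b$ with $a\nsim_E0$, $a\nsim_Eb$ and $b\nsim_E1$, and put
$$
A_E=\{a/s: a\in A,\ s\in S_E\}\subset S_E^{-1}R.
$$
Then $\Ga A$ consists of those elements of $\prod_EA_E$ which are locally given by one fraction $a/s$.
See \cite[Section 2.4]{Dei}, and \cite[Section 3]{Dei2} for a worked example of $A_E$.

A prime ideal $\q$ of $R$ induces a prime congruence $E_\q$.
We write $S_\q(A)=S_{E_\q}$.
This monoid is generated by the $a-b$ with
\begin{equation}\label{gen}
a,b\in A,\qquad a(a-b)(1-b)\notin\q.
\end{equation}
In particular it contains $A\sm\q$, and $s\in S_\q(A)$ is an open condition on $\q$.
The next lemma makes the inclusion $\Ga A\subset R$ of \cite[Theorem 2.4.5]{Dei} explicit.

\begin{lemma}\label{formula}
The sesquiad $\Ga A$ is the set of all $r\in R$ such that for every $\q\in\spec R$ there are $a\in A$ and $s,t\in S_\q(A)$ with $t(sr-a)=0$.
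\end{lemma}

\begin{proof}
Let $\rho(\q)=E_\q$.
The preimage of $\bigcap_{i=1}^nD(a_i,b_i)$ under $\rho$ is the principal open set of $\prod_i(a_i-b_i)$.
If $a\nsim_Eb$, then $a-b$ or $b-a$ lies in $S_E$.
Hence the stalk of $\rho_*\mathcal O_{\spec R}$ at $E$ is $S_E^{-1}R$, and the structure sheaf is the subsheaf with stalks $A_E$.
So $\Ga A$ is the set of $r\in R$ whose image lies in $A_E$ for all $E$.
Finally, if $\q\supset I(E)$, then $S_\q(A)\subset S_E$, so the condition at $E_\q$ implies the one at $E$.
\end{proof}

\begin{lemma}\label{basic}
\begin{enumerate}[\rm (a)]
\item A morphism $A\to B$ maps $\Ga A$ into $\Ga B$.
\item If $A$ is a directed union of subsesquiads $A_i$, each taken with the subring it generates, then $\Ga A=\bigcup_i\Ga A_i$.
\item Let $a\in A$. If $a\in R^\times$, then $a^{-1}\in\Ga A$. If $1-a\in R^\times$, then $(1-a)^{-1}\in\Ga A$.
\item If $\spec R$ is connected and $A\subset R^\times\cup\{0\}$, then $\Ga A\subset R^\times\cup\{0\}$.
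\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) follow from (\ref{gen}) and Lemma \ref{formula}.

(b) Let $r\in\Ga A$.
For each $\q$ choose an equation $t(sr-a)=0$, and let $g_\q\notin\q$ be the product of the expressions (\ref{gen}) belonging to the factors of $s$ and $t$.
There is a finite relation $\sum c_\q g_\q=1$.
It is defined over some $A_i$, along with the finitely many equations concerned.
Then $r\in\Ga A_i$. The other inclusion is (a).

(d) A section is zero or a unit in each $R_\q$, and both conditions are open.
\end{proof}

\subsection{The height}

\begin{example}\label{F17}
Let $A=\{0,\pm1\}\subset\F_{17}$.
The only prime congruence is the diagonal $\Delta$, and $S_\Delta=\langle-1,2\rangle$ is the group of non-zero squares.
So $\Ga A$ consists of the nine squares.
But $\Ga\Ga A$ contains the non-square $(1-4)^{-1}$, whence $\Ga\Ga A=\F_{17}$.

The proof of \cite[Theorem 2.5.1]{Dei} extends the evaluation map $\Ga A\to A_E$ to a localization of $\Ga A$.
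This is the step that fails: differences of new sections are new denominators.
\end{example}

\begin{definition}
Put $\Ga^0A=A$, $\Ga^{n+1}A=\Ga\Ga^nA$ and $\Ga^\omega A=\bigcup_n\Ga^nA\subset R_A$.
The \emph{height} $h(A)$ is the least $n\le\omega$ for which $\Ga^nA$ is conservative.
It exists by part (a) of the following theorem, which is our main result.
\end{definition}

\begin{theorem}\label{main}
\begin{enumerate}[\rm (a)]
\item For every sesquiad $A$, the sesquiad $\Ga^\omega A$ is conservative, and $\Hom(\Ga^\omega A,B)=\Hom(A,B)$ for every conservative $B$.
\item The heights of monoids are exactly $0$, $1$ and $2$.
\item Let $A$ be finitely generated.
If $R_A$ is a domain, or is reduced and torsion-free over $\Z$, then $h(A)$ is finite.
Every finite value occurs with $R_A$ a domain.
\item There are finitely generated sesquiads of height $\omega$, both with $R_A$ torsion-free and with $R_A$ reduced.
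\end{enumerate}
\end{theorem}

Part (a) follows from Lemma \ref{basic}(a) and (b).
We prove (b) in Section 2, and (c) and (d) in Section 3.

\section{Monoids}

By Lemma \ref{basic}(b), every $\Ga^n$ commutes with the passage from a monoid to the directed family of its finitely generated submonoids.
In Sections 2.1--2.3 we therefore let $A$ be a finitely generated monoid, and $R=\Z_0A$.

\subsection{Germs}

Let $\p$ be one of the finitely many prime ideals of $A$.
In the localization $(A\sm\p)^{-1}A$, the elements $b$ with $b=bc$ for some non-unit $c$ form an ideal.
Let $M_\p$ be the monoid obtained by collapsing this ideal to zero, let $\m$ be its ideal of non-units, and put $L_\p=\Z_0M_\p$.
We call the elements of $M_\p$ \emph{monomials}, and the image $r_\p\in L_\p$ of $r\in R$ the \emph{germ} of $r$.
For $a,b\in A$ we have
\begin{align}
a_\p=0\quad&\Leftrightarrow\quad xa=ya\ \text{ for some }x\in A\sm\p,\ y\in\p,\label{zero}\\
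a_\p=b_\p\ne0\quad&\Rightarrow\quad xa=xb\ \text{ for some }x\in A\sm\p.\label{equal}
\end{align}

If $\q\in\spec R$ and $\p=\q\cap A$, then $R\to R_\q$ factors through $L_\p$, and $\m$ goes into the maximal ideal.
It follows that vanishing, nilpotence and divisibility in $R$ can be tested on germs.

By Krull's intersection theorem, a monomial $b\in\bigcap_k\m^k$ lies in $b\m L_\p$.
So it lies in $b\m$ and is zero.
Thus $L_\p$ embeds into its $\m$-adic completion $\widehat L_\p$.
The latter consists of the formal sums of non-zero monomials with only finitely many terms outside each $\m^k$.

Let $\chi_\p:R\to\Z$ be the homomorphism which is $0$ on $\p$ and $1$ on $A\sm\p$.

\begin{lemma}\label{germs}
Let $A\subset B\subset R$ be a sesquiad whose germs at every $\p$ lie in $M_\p+\m L_\p$.
Let $T_\p$ be the monoid generated by the $a-b$ with $a,b\in B$, $\chi_\p(a)=1$ and $\chi_\p(b)=0$.
Then $r\in R$ lies in $\Ga B$ if and only if for every $\p$ there are $a\in B$ and $s\in T_\p$ with $r_\p=a_\p/s_\p$ in $\widehat L_\p$.
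\end{lemma}

\begin{proof}
Since $\chi_\p(B)=\{0,1\}$, we have $T_\p=S_{\ker\chi_\p}(B)$.
The elements of $T_\p$ become units in $\widehat L_\p$, so the condition is necessary.

Conversely, let $\q\in\spec R$ and $\p=\q\cap A$.
By the hypothesis on $B$, an element $b\in B$ lies in $\q$ exactly if $\chi_\p(b)=0$.
Hence $T_\p\subset S_\q(B)$.
If $(sr-a)_\p=0$, then (\ref{zero}) and (\ref{equal}) give $t\in T_\p$ with $t(sr-a)=0$.
Now apply Lemma \ref{formula}.
\end{proof}

In particular, $r$ lies in $\Ga A$ if and only if every germ has the form
\begin{equation}\label{first}
r_\p=a\prod_{j=1}^k(1-m_j)^{-1},\qquad a\in M_\p,\ m_j\in\m.
\end{equation}
Such a germ has non-negative coefficients.

\subsection{Atoms}\label{atoms}

\begin{definition}
An element $x\in R$ is a \emph{local monomial} if $x_\p\in M_\p$ for all $\p$.
For $b\in A$ let $C_b$ be the congruence $\{(x,y):xb=yb\}$.
The finitely generated monoid $A/C_b$ has finitely many idempotents, because its ring is noetherian.
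For $b\ne0$, let $e_1,\dots,e_k\in A$ represent the idempotents different from $1$, and put
$$
b^\circ=b(1-e_1)\cdots(1-e_k).
$$
This does not depend on the representatives. We call $b^\circ$ an \emph{atom}.
\end{definition}

The local monomials form a submonoid of $\Ga A$.
Suppose $be^2=be$.
Then $(be)_\p=0$ for $e\in\p$, and $(be)_\p=b_\p$ for $e\notin\p$.
So $b-be$ is a local monomial.
Likewise $b^\circ$ is one: its germ is $b_\p$ if all $e_i$ lie in $\p$, and zero otherwise.

For $b\ne0$, the set
$$
\p(b)=\{c\in A: b\notin Abc\}
$$
is a prime ideal.
It contains the $e_i$, since $b=xbe_i$ would give $be_i=b$.
Also $b_{\p(b)}\neq0$ by (\ref{zero}).
Let $\lambda_b(r)$ be the coefficient of $b_{\p(b)}$ in $r_{\p(b)}$.

\begin{proposition}\label{basis}
\begin{enumerate}[\rm (a)]
\item The atoms are a $\Z$-basis of $R$, and $r=\sum_b\lambda_b(r)b^\circ$.
\item A local monomial $x$ is a sum of distinct atoms lying in $xR$.
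The ideal $xR$ is spanned by the atoms it contains.
\item If $x$ is a local monomial and $x_{\p(b)}$ divides $b_{\p(b)}$, then $b^\circ\in xR$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The element $b-b^\circ$ is a combination of products $be$, where $e$ is an idempotent different from $1$ in $A/C_b$.
The monoid $A/C_{be}\cong e(A/C_b)$ has fewer idempotents than $A/C_b$.
By induction on their number, the atoms span $R$.

We have seen that $\lambda_b(b^\circ)=1$.
Suppose $\lambda_b(c^\circ)\ne0$.
By (\ref{equal}), $dc=db$ for some $d\notin\p(b)$.
Replacing $d$ by a multiple, we may assume $dc=db=b$.
Then $d^2c=dc$, so $d$ is idempotent in $A/C_c$.
As $d\notin\p(b)$ and $c^\circ$ has non-zero germ there, this idempotent is $1$.
Thus $c=dc=b$.

(b) We have $\lambda_b(x)\in\{0,1\}$, so $x$ is a sum of distinct atoms.
At each $\p$ at most one of them has non-zero germ, and that germ is $x_\p$.
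Hence they lie in $xR$.
For the second claim apply this to all $xa$ with $a\in A$.

(c) Let $\p=\p(b)$ and $(db)_\p=(xy)_\p$ with $y\in A$ and $d\in A\sm\p$.
Choose $d'\in A$ with $d'db=b$.
Then $\lambda_b(xyd')=1$, and (b) applies.
\end{proof}

Let $N$ be the span of the nilpotent atoms.
By (b) it contains all nilpotent local monomials, so it is an ideal.

\subsection{$\Ga\Ga\Ga A=\Ga\Ga A$}

We write down a candidate for $\Ga\Ga A$ and then show that it is conservative.

\begin{definition}
Let $\Phi_\p\subset\m$ be the set of fractions $n_\p/x_\p$, where $x$ and $n$ are local monomials, $x_\p$ is a unit, $n$ is nilpotent and $n\in xR$.
Let $\n$ be the $\Z$-span of $\Phi_\p$ and put $H_\p=1+\n$.
Let $U_\p\subset\widehat L_\p$ be the monoid generated by $H_\p$ and all $(1-mh)^{-1}$ with $m\in\m$, $h\in H_\p$.
Finally, set
$$
K=\{r\in R: r_\p\in M_\p U_\p\text{ for all }\p\}.
$$
\end{definition}

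The set $\Phi_\p$ is closed under multiplication and lies in the nilradical of the noetherian ring $L_\p$.
So $\n$ is nilpotent and $H_\p$ is a group.
Each $\n^k$ is spanned by elements of $\Phi_\p$.
The filtration by the subgroups $1+\n^k$ therefore shows that $H_\p$ is generated, as a group, by $1-\Phi_\p$.

\begin{lemma}\label{sandwich}
One has $\Ga A\subset K\subset\Ga\Ga A$. If $N=0$, then $K=\Ga A$.
\end{lemma}

\begin{proof}
The first inclusion and the last claim follow from (\ref{first}).
Let $x,n$ be as in the definition, with $n^k=0$, and put
$$
y=x^k+x^{k-1}n+\dots+xn^{k-1}.
$$
At any prime $\p'$ we have $n_{\p'}=x_{\p'}m$ for a monomial $m$, and $x_{\p'}^km^k=0$.
If $m$ is a unit, then $y_{\p'}=0$.
Otherwise $y_{\p'}=x_{\p'}^k/(1-m)$.
So $y\in\Ga A$, and $1-n_\p/x_\p=x^k_\p/y_\p$.

Thus every $h\in H_\p$ is a quotient $v_\p/w_\p$ with $v,w\in\Ga A$ and $\chi_\p(v)=\chi_\p(w)=1$.
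For $m=c_\p/d_\p$ with $c\in\p$ and $d\in A\sm\p$ we get
$$
(1-mh)^{-1}=(dw)_\p/(dw-cv)_\p.
$$
Now apply Lemma \ref{germs} to $B=\Ga A$.
\end{proof}

\begin{lemma}\label{series}
Let $a\in M_\p$, $m_j\in\m$ and $u,u_j\in U_\p$.
Assume that
$$
f=au\prod_{j=1}^k(1-m_ju_j)^{-1}
$$
lies in $L_\p$.
\begin{enumerate}[\rm (a)]
\item One has $am_j^l=0$ for all $j$ and all large $l$.
\item If also $m_ju_j\in L_\p$ for all $j$, then $f\in aU_\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $u$ and the $u_j$ as products of generators, and replace by $1$ every element of $H_\p$ that occurs.
This turns $f$ into a series $\bar f$ whose coefficients are at least those of $\sum_lam_j^l$.
The difference $f-\bar f$ involves only monomials $an$ with $n$ nilpotent.

Suppose that no $am_j^l$ vanishes.
Then there are infinitely many distinct $am_j^l$.
None has the form $an$ with $n$ nilpotent, since this would imply $am_j^{li}=an^i$ for all $i$.
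So all of them occur in $f$, contradicting $f\in L_\p$.

(b) Write $u_j=h_0\prod_{i=1}^d(1-m_i'h_i)^{-1}$.
Then $m_ju_j$ is the value of the power series $F=Z_0\prod_{i=1}^d(1-Z_i)^{-1}$ at $Z_0=m_jh_0$, $Z_i=m_i'h_i$.
Applying (a) to $f$ and to $m_ju_j$ gives $am_j^l=0$ and $m_j(m_i')^l=0$ for large $l$.
So $a$ annihilates the value of every monomial in the $Z_i$ which is divisible by $Z_0$ and has sufficiently high degree.

The series $F$ is divisible by $Z_0$ and has non-negative integer coefficients.
If $W$ is a monomial of lowest degree occurring in it, then
$$
1-F=(1-W)(1-F'),\qquad F'=\frac{F-W}{1-W}.
$$
Here $F'$ has the same two properties, and the sum of its coefficients in that degree is smaller by one.
Repeating this, we obtain $1-F=(1-W_1)\cdots(1-W_e)(1-F'')$, where $a$ annihilates the value of $F''$.
Each $W_i$ has its value in $\m H_\p$.
Hence $a(1-m_ju_j)^{-1}\in aU_\p$ for every $j$, which implies the claim.
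\end{proof}

\begin{lemma}\label{shape}
Every $r\in K$ can be written as
$$
r=z_1+\dots+z_k+\nu
$$
with $\nu\in N$ and non-nilpotent atoms $z_i$.
For $i\ne j$ the product $z_iz_j$ is nilpotent.
If $(z_i)_\p$ is not nilpotent, then it divides $r_\p$.
\end{lemma}

\begin{proof}
Let $b^\circ$ be a non-nilpotent atom and $\p=\p(b)$.
By Proposition \ref{basis}(c), no element of $\Phi_\p$ divides $b_\p$.
So the coefficient of $b_\p$ in $r_\p\in M_\p U_\p$ does not change when the elements of $H_\p$ are replaced by $1$.
This gives $\lambda_b(r)\ge0$, and hence the decomposition, with repetitions allowed among the $z_i$.

Now let $\p$ be arbitrary and $r_\p=ah\prod_j(1-m_jh_j)^{-1}$.
By Lemma \ref{series}(a), each $am_j$ is nilpotent.
So $r_\p$ lies in $aL_\p$, and $r_\p-a$ is a combination of nilpotent monomials.
As $\nu_\p$ is also such a combination, at most one of the $(z_i)_\p$ is non-nilpotent, and that one equals $a$.
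This proves the remaining claims.
\end{proof}

The next lemma says that $K$ produces no local units beyond those already accounted for.

\begin{lemma}\label{units}
If $r\in K$ and $\chi_\p(r)=1$, then $r_\p\in M_\p^\times H_\p$.
\end{lemma}

\begin{proof}
In Lemma \ref{shape}, one of the $z_i$, call it $z$, has invertible germ at $\p$.
Choose $l\ge1$ such that $z^l_{\p'}=0$ whenever $z_{\p'}$ is nilpotent.
Put $x=z^{l+1}$ and $\nu'=z^l(r-z)$.
By Lemma \ref{shape}, $\nu'$ lies in $N$ and every germ of $\nu'$ is divisible by that of $x$.
So $\nu'\in N\cap xR$.
Both ideals are spanned by subsets of the basis of atoms, so $\nu'$ is a combination of nilpotent atoms in $xR$.
Hence $\nu'_\p/x_\p\in\n$, and $r_\p=z_\p(1+\nu'_\p/x_\p)$.
\end{proof}

\begin{theorem}\label{two}
The sesquiad $K$ is conservative and equals $\Ga\Ga A$.
Every monoid, finitely generated or not, has height at most $2$.
\end{theorem}

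\begin{proof}
Let $r\in\Ga K$.
By Lemma \ref{germs}, $r_\p$ is an element of $M_\p U_\p$ divided by a product of germs $(a-b)_\p$, where $a,b\in K$, $\chi_\p(a)=1$ and $\chi_\p(b)=0$.
By Lemma \ref{units} we have $a_\p^{-1}\in M_\p^\times H_\p$, and so $b_\p/a_\p\in\m U_\p\cap L_\p$.
Lemma \ref{series}(b) gives $r_\p\in M_\p U_\p$.
Thus $\Ga K=K$.
It follows that $\Ga\Ga A\subset K$, and Lemma \ref{sandwich} gives equality.
The case of an arbitrary monoid follows from Lemma \ref{basic}(b).
\end{proof}

\subsection{The height of a monoid}

\begin{theorem}\label{criterion}
Let $A$ be any monoid.
\begin{enumerate}[\rm (a)]
\item One has $h(A)=2$ if and only if there are $b,e\in A$ with
\begin{equation}\label{bad}
be^2=be\ne b,\qquad b^2e=b^2.
\end{equation}
\item The monoid $A$ is conservative if and only if
\begin{enumerate}[\rm (i)]
\item $A$ has no non-zero nilpotent element,
\item $be^2=be$ implies $be\in\{0,b\}$, and
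\item for $a,b\neq0$, the equivalence relation generated by $C_a$ and $C_b$ does not identify $0$ with $1$.
\end{enumerate}
\end{enumerate}
In all other cases $h(A)=1$.
\end{theorem}

\begin{proof}
(a) Assume (\ref{bad}) and put $n=b-be$.
Then $n\ne0$ and $n^2=0$.
In any finitely generated submonoid $A'$ containing $b$ and $e$, the element $n$ is a local monomial.
By (\ref{first}), $1+n=(1-n)^{-1}$ lies in $\Ga A'$, so its inverse $1-n$ lies in $\Ga\Ga A'$.
But some germ of $1-n$ has a negative coefficient, so $1-n\notin\Ga A'$.
As $A'$ was arbitrary, $1-n\in\Ga\Ga A\sm\Ga A$.

For the converse we may take $A$ finitely generated.
If $h(A)=2$, then by Lemma \ref{sandwich} and Theorem \ref{two} there is a nilpotent atom $c^\circ=c\prod_i(1-e_i)$.
So $c^k\prod_i(1-e_i)=0$ for some $k$.
Expanding, we find a non-empty product $e$ of the $e_i$ with $c^ke=c^k$.
It satisfies $ce^2=ce$, and $ce\ne c$ because $e\in\p(c)$.
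Take $b=c^j$, with $j$ maximal such that $c^je\ne c^j$.

(b) For finitely generated $A$, condition (iii) says that $a_\p\ne0\ne b_\p$ for some $\p$.
This follows from (\ref{zero}): given (iii), take for $\p$ the preimage of the non-units of the quotient by $C_a$ and $C_b$.

If one of the three conditions fails, it fails in a finitely generated submonoid.
In case (i), we get (\ref{bad}) with $e=0$.
In cases (ii) and (iii), the element $b-be$, respectively $a+b$, is a local monomial outside $A$.
So the conditions are necessary.

They pass to submonoids, so for sufficiency let $A$ be finitely generated.
By (ii) we have $b^\circ=b$ for all $b\ne0$, and by (i) we have $N=0$.
Lemma \ref{shape} writes $r\in\Ga A$ as $z_1+\dots+z_k$ with $z_i\in A\sm\{0\}$ and $z_iz_j=0$ for $i\ne j$.
Suppose $k\ge2$, and choose $\p$ at which $z_1$ and $z_2$ have non-zero germs.
The monomial $a$ in (\ref{first}) occurs in $r_\p$, so it is the germ of some $z_i$.
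It divides the non-zero germ of some $z_j$ with $j\neq i$.
Hence $dz_j=cz_i$ for some $c\in A$ and $d\in A\sm\p$.
Then $dz_j\ne0$ and $(dz_j)^2=0$, contradicting (i).
So $r\in A$.
\end{proof}

The monoids $\F_1=\{0,1\}$, $\{0,1,e\}$ with $e^2=e$, and $\{0,1,\eps\}$ with $\eps^2=0$ have heights $0$, $1$ and $2$.
This completes the proof of Theorem \ref{main}(b).

\begin{example}
Question 7 of \cite{Dei} asks whether a monoid with connected spectrum is conservative.
The answer is no, as $\{0,1,\eps\}$ has a one-point spectrum.

For a reduced example, take generators $x,y,z,w$ with $xy=0$, $xz=z$ and $yw=w$.
Map $(x,y,z,w)$ into the free monoid with zero on $\tau$ by
$$
(1,0,\tau,0),\quad(\tau,0,0,0),\quad(0,\tau,0,0),\quad(0,1,0,\tau).
$$
These four maps separate the elements.
They cover the spectrum by four irreducible sets, of which consecutive ones meet.
But $xz=z$ and $xw=0$, so (iii) fails for $z$ and $w$.
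\end{example}

\begin{corollary}
For a monoid $A$ and every $n$, the map $\spec_c\Ga^nA\to\spec_cA$ is a homeomorphism.
\end{corollary}

\begin{proof}
For $E\in\spec_cA$, the integral monoid $A/E$ satisfies (i)--(iii).
So $R\to R/I(E)=\Z_0(A/E)$ maps $\Ga^nA$ onto $A/E$, which extends $E$ to a prime congruence on $\Ga^nA$.
The extension is unique, since every element of $\Ga^nA$ is congruent to an element of $A$ modulo $I(E)$.

For continuity of the inverse we show that $\{E: f\in I(E)\}$ is closed for each $f=\sum k_ia_i\in R$.
Membership depends only on the partition which $E$ induces on the finite set formed by $0$ and the $a_i$, and it persists when the partition is coarsened.
So the set is a finite union of intersections of complements of sets $D(a,b)$.
\end{proof}

Thus Question 1 of \cite{Dei}, on the injectivity of $\spec_c\Ga A\to\spec_cA$, has a positive answer for monoids.
In general the answer is negative.
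For $A=\{0,\pm1\}\subset\Z/15\Z$, the primes $3$ and $5$ induce the same congruence on $A$.
But $\Ga A$ contains $2^{-1}=8$, which is congruent to $-1$ modulo $3$ and not modulo $5$.

\section{Finitely generated sesquiads}
\subsection{Finiteness}\label{finiteness}

We use the following known results.
\begin{itemize}
\item A domain which is finitely generated over $\Z$ has a finitely generated unit group \cite[Chapter 2, Corollary 7.3]{Lan}.
\item Let $\La$ be a finitely generated multiplicative subgroup of a field.
In characteristic zero, $x+y=1$ has finitely many solutions in $\La\times\La$ \cite{BS}.
In characteristic $p$, only finitely many solutions are not $p$-th powers in $\La\times\La$ \cite[Theorem 2]{KP}.
\end{itemize}
An element of $\La$ with $p^k$-th roots in $\La$ for all $k$ is torsion.
So in characteristic $p$ all solutions are $p^k$-th powers of finitely many.

\begin{theorem}\label{finite}
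Let $A$ be finitely generated, and let $R$ be a domain, or reduced and torsion-free.
Then $h(A)$ is finite.
If $R$ is a domain, then $\Ga^\omega A$ is finitely generated.
\end{theorem}

\begin{proof}
Let $\q_1,\dots,\q_k$ be the minimal primes of $R$, and write $r_i$ for the image of $r$ in $R/\q_i$.
Let $\La_i$ be the unit group of the ring obtained from $R/\q_i$ by inverting the non-zero $a_i$ with $a\in A$.
This ring is finitely generated, hence so is $\La_i$.

Put $B=\Ga^\omega A$, fix $\q\in\spec R$, and let $S=S_\q(B)$.
By induction on $n$, every $r\in\Ga^nA$ equals $a/s$ in $S^{-1}R$ for some $a\in A$ and $s\in S$.
The case $\q=\q_i$ shows that $r_i\in\La_i\cup\{0\}$ for all $r\in B$.

Let $I=\{i:\q_i\cap S=\emptyset\}$, and choose $t\in S$ with $t_i=0$ for all $i\notin I$.
For $J\subset I$ write $r_J=(r_j)_{j\in J}$ and $\La_J=\prod_{j\in J}\La_j$.
We claim that the monoid
$$
V_J=\{u_J/s_J: u\in B\sm\q,\ s\in S,\ s_J\in\La_J\}\subset\La_J
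$$
is finitely generated.
It contains the group generated by the $u_J$, which is finitely generated.
If $s_J\in\La_J$, then the same holds for every factor $a-b$ of $s$ as in (\ref{gen}), and $a\in B\sm\q$.
So $V_J$ is generated by that group and by certain elements $(1-x)^{-1}$, where $x=b_J/a_J$ satisfies $x_j\in\La_j\cup\{0\}$ and $1-x_j\in\La_j$.
If $R$ is torsion-free, all $R/\q_j$ have characteristic zero, and there are finitely many such elements.
If $R$ is a domain of positive characteristic, they lie in finitely many cyclic monoids, and every submonoid of a cyclic monoid is finitely generated.
This proves the claim.

Choose finitely many fractions $u/s$ generating each $V_J$.
There are an $n$ and a neighborhood $\Omega$ of $\q$ such that all the chosen $u$ lie in $\Ga^nA$, while $t$ and all the chosen $s$ lie in $S_{\q'}(\Ga^nA)$ for every $\q'\in\Omega$.

Now let $r\in B$. Write $r=a/s$ in $S^{-1}R$ with $a\in A$, and let $J=\{i\in I:a_i\ne0\}$.
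Then $s_J\in\La_J$, so $1/s_J=u'_J/s'_J$ for a product $u'/s'$ of chosen fractions.
The element $t(s'r-au')$ vanishes modulo every $\q_i$, so it is zero.
Thus all $r\in B$ satisfy the condition of Lemma \ref{formula} for $\Ga^nA$ on $\Omega$.
Finitely many such sets $\Omega$ cover $\spec R$, so $B=\Ga^{n+1}A$ for some $n$.

If $R$ is a domain, write $V(\q)$ for $V_{\{1\}}$.
We have shown that $B\subset\bigcap_\q AV(\q)$, where $\q$ runs over the finitely many points used in the covering.
An element of this intersection lies in every $R_{\q'}$, hence in $R$, and then in $\Ga B=B$ by Lemma \ref{formula}.
So $B\sm\{0\}$ is a finite intersection of finitely generated submonoids of $\La_1$.
It is finitely generated by Gordan's lemma.
\end{proof}

\subsection{Every finite height}

Let $n\ge2$.
Put $u_j=1-x_1-\dots-x_j$ for $0\le j\le n$, and $P=u_1\cdots u_n$.
Let $R=\Z[x_1^{\pm1},\dots,x_n^{\pm1},P^{-1}]$.
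Let $A$ consist of $0$ and the group generated by $-1,x_1,\dots,x_n,P$.

\begin{proposition}
The sesquiad $A$ has height $n$.
\end{proposition}

\begin{proof}
Let $v_k$ be the order of vanishing along $u_k=0$.
For $0\le j\le n-1$ put
$$
G_j=\{g\in R^\times:v_{j+1}(g)=\dots=v_n(g)\}.
$$
This group is generated by $-1,x_1,\dots,x_n,P,u_1,\dots,u_j$.
So $A=G_0\cup\{0\}$ and $G_{n-1}=R^\times$.
For $j\le n-2$ and $a\ne b$ in $G_j\cup\{0\}$ we claim that
\begin{equation}\label{val}
v_{j+1}(a-b)\ \ge\ v_{j+2}(a-b)=\dots=v_n(a-b).
\end{equation}
If $v_n(a)\ne v_n(b)$, all these numbers equal the smaller of the two.
Otherwise $a-b=a(1-g)$, where $g\neq1$ is, up to sign, a Laurent monomial in $x_1,\dots,x_n,u_1,\dots,u_j$.
Clearly $v_{j+1}(1-g)\ge0$.
For $k\ge j+2$, the polynomial $u_k$ involves $1$, $x_{k-1}$ and $x_k$, so it is not a linear combination of two of $x_1,\dots,x_n,u_0,\dots,u_j$.
Therefore $x_1,\dots,x_n,u_1,\dots,u_j$ restrict to pairwise non-associated primes on the hyperplane $u_k=0$.
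So $g\ne1$ on it, that is, $v_k(1-g)=0$.
This proves (\ref{val}).

By (\ref{val}) and Lemmas \ref{formula} and \ref{basic}(d), every non-zero $r\in\Ga(G_j\cup\{0\})$ lies in $G_{j+1}$ and satisfies $v_{j+1}(r)\le v_n(r)$.
Hence $\Ga^{n-2}A\subset G_{n-2}\cup\{0\}$ and $u_{n-1}\notin\Ga^{n-1}A$.

On the other hand,
$$
u_{j+1}^{-1}=u_j^{-1}(1-x_{j+1}u_j^{-1})^{-1}.
$$
Lemma \ref{basic}(c) gives $u_j^{-1}\in\Ga^jA$ and $u_j\in\Ga^{j+1}A$.
So $\Ga^nA=R^\times\cup\{0\}$, which is conservative by Lemma \ref{basic}(d).
\end{proof}

For $n=2$, the proof shows that $\Ga A$ is generated by $A$ and $u_1^{-1}$.
So $\Ga A$ and $\Ga\Ga A$ are finitely generated of heights $1$ and $0$.
This completes the proof of Theorem \ref{main}(c).

\subsection{Infinite height}

The next two examples prove Theorem \ref{main}(d).

\begin{example}\label{dual}
Let $D=\Z[x,x^{-1},(1-x)^{-1}]$ and $R=D[\eps]$ with $\eps^2=0$.
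Let $A$ consist of $0$ and the group generated by $D^\times=\langle-1,x,1-x\rangle$ and $1+\eps$.
We show that $h(A)=\omega$.

Let $\ord$ be the order at $x=0$, and set
$$
B_n=\{0\}\cup\{g(1+w\eps):g\in D^\times,\ w\in D,\ \ord w\ge-n\}.
$$
On the units of $R_{(\eps)}=\Q(x)[\eps]$ we have the homomorphism $\ell(g(1+w\eps))=w$.
For $a=g(1+w\eps)$ and $b=g'(1+w'\eps)$ with $g\ne g'$,
$$
\ell(a-b)=w'+\frac{w-w'}{1-g'/g}.
$$
If $u=\pm x^i(1-x)^j\ne1$, then $\ord(1-u)\le1$.
So $\ord\ell(s)\ge-n-1$ for all $s\in S_{(\eps)}(B_n)$.
Lemmas \ref{formula} and \ref{basic}(d) give $\Ga B_n\subset B_{n+1}$, and therefore $\Ga^nA\subset B_n$.

By Lemma \ref{basic}(c), the non-zero elements of $\Ga^\omega A$ form a group.
If it contains $a=1+w\eps$, then it also contains the unit
$$
1-(1-x)a^{-1}=a^{-1}x(1+x^{-1}w\eps).
$$
So it contains $1+x^{-n}\eps$ for all $n$, and lies in no $B_n$.
\end{example}

\begin{example}
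For a reduced example, let $D$ be $\F_2[\xi,\eta]$ with $\xi,1-\xi,\eta,1-\eta$ inverted.
Its units are products $c_1(\xi)c_2(\eta)$.
The tensor $1\otimes1-c_1\otimes c_2$ has rank two unless $c_1$ or $c_2$ is constant.
Hence
\begin{equation}\label{onevar}
c,\,1-c\in D^\times\quad\Rightarrow\quad c\in\F_2(\xi)\ \text{ or }\ c\in\F_2(\eta).
\end{equation}
In $D[z]\times D[z]$ embed $\eta$ and $z$ diagonally, and put
\begin{gather*}
x=(\xi,1),\quad y=(1,\xi),\quad u=(1-\xi,1),\quad w=(1,1-\xi),\\
g_1=xu(1-\eta),\quad g_2=y^2w(1-\eta),\quad \pi=x^2y^3\eta g_1g_2,\\
g_3=z,\quad g_4=z+1+\pi^{-1}.
\end{gather*}
The elements $x,y,\eta,1-\eta,g_1,\dots,g_4$ are multiplicatively independent.
For $m\ge2$ let
$$
F_m=\{x^iy^j\eta^k: 0\le i\le j\le mi,\ k\ge0\},
$$
and let $P_m$ be the monoid generated by $F_m$ and $g_1,\dots,g_4$.
For $g\in P_m$ put $\hat g=(g,\alpha,\beta)\in D[z]^2\times\F_2^2$, where $\alpha=1$ exactly if $g=1$, and $\beta=1$ exactly if $g\in F_m$.
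The $\hat g$ and $0$ form a finitely generated sesquiad $A_m$.
As $\hat\pi(\hat g_4-\hat g_3-1)=(1,0,0)$, its ring has the form $R=R'\times\F_2^2$.
This ring is reduced.
It does not depend on $m$, since $xy$ and $xy^2$ are units of $R'$ already for $m=2$.

We claim that $\Ga A_m\subset A_{2m}$.
First let $f\in F_m$ and $g\in P_m$, and suppose that $f-g$ divides an element of $P_m$.
If $g$ involved $g_3$ or $g_4$, then each coordinate of $f-g$ would have positive degree in $z$, so it would vanish at the root of $g_3$ or of $g_4$.
There $g$ is zero, or a unit times a positive power of $1+\pi^{-1}$.
The latter is a non-unit of $D$ by (\ref{onevar}), whereas $f$ is a unit.
So $g$ is free of $z$, and $1-g/f$ is a unit.
Now (\ref{onevar}) excludes $g_1$ and $g_2$ as well, and we conclude that $g\in F_m$.

Let $\a$ and $\fb$ be the kernels of the last two coordinates of $R$, and let $r=(r',\alpha,\beta)\in\Ga A_m$.
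The elements of $S_\a(A_m)$ and $S_\fb(A_m)$ are non-zero in both copies of $D[z]$.
So at each of these points Lemma \ref{formula} gives an equation $r's=a$ in $R'$, and $\alpha$, respectively $\beta$, agrees with the same coordinate of $a$.
If $r'=0$, it follows that $r=0$.
Otherwise the preceding paragraph applies to the factors of $s$.

At $\fb$ it shows that $r'\in P_mF_m^{-1}$, and that $\beta=1$ exactly if no $g_i$ occurs in $r'$.
At $\a$ the factors of $s$ are units $1-g$ with $g\in F_m$.
By (\ref{onevar}), $g=\eta^q$ or $g=x^qy^{q'}$, and $q,q'$ must be powers of $2$.
Accordingly $(1-g)^{-1}$ equals
$$
(1-\eta)^{-q}\qquad\text{or}\qquad u^{-q}w^{-q'}=x^qy^{2q'}g_1^{-q}g_2^{-q'}(1-\eta)^{q+q'}.
$$
So the $(x,y,\eta)$-part of $r'$ lies in $F_{2m}$.
With the result at $\fb$ this gives $r'\in P_{2m}$.
The group $\langle u,w,1-\eta\rangle$ meets $P_{2m}$ only in $1$, so $\alpha=1$ exactly if $r'=1$.
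The claim follows.

Finally, let $m\geq2$ be a power of $2$, let $B\supset A_2$ be a sesquiad in $R$ containing $\widehat{xy^m}$, and put $r=\widehat{xy^{2m}}$.
Then
$$
(1-\widehat{xy^m})(1-\hat\eta)^{m+1}\,r=\hat g_1\hat g_2^m,\qquad
(\widehat{xy})^{2m-2}\,r=(\widehat{xy^2})^{2m-1}.
$$
The first equation verifies the condition of Lemma \ref{formula} at $\a$, and the second does so at all other primes.
So $r\in\Ga B$.
Thus $\Ga^nA_2$ lies in $A_{2^{n+1}}$ and contains $\widehat{xy^{2^{n+1}}}$, whence $h(A_2)=\omega$.
\end{example}

\section{Closing remarks}
\subsection{Tits models}

Let $G$ be a split reductive group over $\Z$, with split maximal torus $T$ and Weyl group $W$.
As in \cite[Section 3.5]{Dei}, we identify the $\F_1$-points of $\spec_cA$ with $\Hom(A,\F_1)$.
Then $\spec_cA$ is a \emph{Tits model} of $G$ if $R_A=\Z[G]$ and the subset $\Hom(A,\F_1)$ of $G(\Z)$ is a system of representatives of $W$ in the normalizer of $T$.
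The existence of such models is asked for in \cite{Dei}, where Theorem 3.5.2 treats classical series.
For the different notion of a Tits-Weyl model, existence is due to Lorscheid and Reineke, see \cite[Theorem 3.8]{Lor2}.

\begin{corollary}
Every split reductive group has a Tits model $\spec_cB$ with $B$ finitely generated and conservative.
\end{corollary}

\begin{proof}
Choose representatives $n_w\in G(\Z)$ of the elements of $W$.
They stay distinct modulo every prime, so the evaluation map $\Z[G]\to\Z^W$ is onto.
Choose lifts $e_w$ of the primitive idempotents.
Choose also finitely many generators $f_j$ of the kernel which, together with the $e_w$, generate the ring $\Z[G]$.
Let $A$ be generated by $0$, the $e_w$ and the $\pm f_j$.

A homomorphism $\Z[G]\to\Z$ mapping $A$ into $\{0,1\}$ kills the $f_j$, so it is one of the $n_w$.
Conversely, each $n_w$ has this property.
As $\Z[G]$ is a domain and $\F_1$ is conservative, Theorems \ref{main}(a) and \ref{finite} show that $B=\Ga^\omega A$ is as required.
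\end{proof}

\subsection{Open questions}

One might try to restore $\Ga\Ga A=\Ga A$ by adjoining $S_E$ to the stalk $A_E$, along with $S_E^{-1}$.
This does not help.
In Example \ref{F17} the monoids $S_E$ are groups already, and the estimate for $\ell$ in Example \ref{dual} applies to numerators and denominators alike.

We have not been able to decide the following.
\begin{enumerate}
\item Is the height bounded on finite sesquiads?
\item Can the height be $\omega$ if $R_A$ is a field?
\end{enumerate}

\end{document}
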